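\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[DIV=11, headinclude=true]{typearea}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\normLip}[1]{\lVert #1\rVert_{\mathrm{Lip}}}
\newcommand{\scal}[2]{\langle #1, #2\rangle}
\newcommand{\Dan}{D_2^{\mathrm{an}}}
\newcommand{\uDan}{\underline{D}_2^{\mathrm{an}}}
\newcommand{\oDan}{\overline{D}_2^{\mathrm{an}}}
\newcommand{\Dqu}{D_2^{\mathrm{qu}}}
\newcommand{\uDqu}{\underline{D}_2^{\mathrm{qu}}}
\newcommand{\oDqu}{\overline{D}_2^{\mathrm{qu}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
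\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal distance between random orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gou\"ezel, Rousseau and Stadlbauer determined how close two orbit segments
of a random dynamical system come when they are driven by the same noise:
the exponent is expressed in terms of an annealed and a quenched correlation
dimension. We give a short proof of their theorem. Once the noise is fixed,
the norm of a single vector decides whether the orbits meet, and this norm is
bounded below by means of one Birkhoff sum. Only correlations between two
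observables are used. As a result, the assumptions of $4$-mixing and of
Lipschitz continuity of the dynamics can be dropped, and any superpolynomial
mixing rate is enough.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

This note concerns the closest approach of two orbits that evolve in a common
random environment. The environment is an invertible map $\theta$ of a
compact metric space $\Omega$, preserving a probability measure $\Pbb$. The
orbits live in a compact metric space $(X,d)$, on which maps $T_\omega$ act.
We assume that $S(\omega,x)=(\theta\omega,T_\omega x)$ is measurable and
preserves a probability measure $\dd\mu_\omega(x)\dd\Pbb(\omega)$, so that
$(T_\omega)_*\mu_\omega=\mu_{\theta\omega}$ for almost every $\omega$. Put
$\mu=\int\mu_\omega\dd\Pbb(\omega)$ and
$T_\omega^i=T_{\theta^{i-1}\omega}\circ\dotsb\circ T_\omega$. The quantity of
interest is
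\[
  m_n=m_n(\omega;x,y)=\min_{0\leq i,j<n} d(T_\omega^i x,T_\omega^j y),
\]
where $(\omega,x,y)$ has the law
$\dd\Q=\dd\mu_\omega(x)\dd\mu_\omega(y)\dd\Pbb(\omega)$.

For a single map, Barros, Liao and Rousseau~\cite{BLR} related the decay of
$m_n$ to the correlation dimension of the invariant measure
(see~\cite{RT,KKPT} for later developments). Orbits in two independent
environments were treated in~\cite{CLR}. For a common environment, which is
the quenched problem, Rousseau~\cite{Rou} dealt with a class of random
subshifts. The general answer was found by Gou\"ezel, Rousseau and
Stadlbauer~\cite{GRS}, and it involves two dimensions.

For a probability measure $\eta$ on $X$, write
$I_\eta(r)=\int\eta(B(x,r))\dd\eta(x)$. The annealed and quenched correlation
dimensions are
\[
  \Dan=\lim_{r\to0}\frac{\log I_\mu(r)}{\log r},
  \qquad
  \Dqu=\lim_{r\to0}\frac{\log\int I_{\mu_\omega}(r)\dd\Pbb(\omega)}{\log r},
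\]
if these limits exist. The lower limits are denoted by $\uDan$, $\uDqu$ and
the upper limits by $\oDan$, $\oDqu$. We use the conventions
$1/0=-\log0=+\infty$. The terms in the next statement are defined in
Paragraph~\ref{subsec:assumptions}.

\begin{thm}
\label{thm:main}
Suppose that $X$ has bounded local complexity, that $\omega\mapsto\mu_\omega$
is Lipschitz, and that the base and the fibers mix rapidly. If $\Dan$ and
$\Dqu$ exist, then for $\Pbb$-almost every $\omega$ and
$\mu_\omega^{\otimes2}$-almost every $(x,y)$,
\[
  \frac{-\log m_n(\omega;x,y)}{\log n}\to
  \max\left\{\frac{2}{\Dan},\frac{1}{\Dqu}\right\}.
\]
\end{thm}

This contains~\cite[Theorem~1.1]{GRS}, where it is assumed in addition that
$S$ is Lipschitz, that the base is $4$-mixing, and that the mixing rates are
stretched exponential. Our main purpose is to simplify the proof. The argument
of~\cite{GRS}, the only earlier one that we know of, consists of four separate
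moment estimates. The hardest is a second moment in $(\omega,x,y)$ jointly.
It is a sum over six indices, split into three cases according to the gaps
between four times, and it is the source of all the additional assumptions.

We avoid that sum by fixing $\omega$ first. Cut $X$ into cells of size $r$, and
let $U$ and $V$ be the vectors that count the visits of the two orbits to each
cell. Given $\omega$, they are independent, with a common mean $M(\omega)$.
The number $\scal UV$ of encounters then has mean $\abs M^2$, and its variance
is at most about $\abs M^3$ when $\abs M$ is large. So the orbits meet if
$\abs M$ is large and miss each other if it is small, whichever of the two
dimensions is responsible. It remains to estimate $\abs M$. Since $M$ is a
Birkhoff sum over $\theta$ of vectors with nonnegative entries, a lower bound
follows from Chebyshev's inequality for one scalar Birkhoff sum. No variance
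of $\abs M^2$ has to be computed, and this is why $4$-mixing disappears.

Several ingredients are borrowed. The discretization by bump functions and the
count of these functions (Lemma~\ref{lem:discretize}) are taken
from~\cite{GRS}. The use of moments, time gaps and the Borel--Cantelli lemma
follows~\cite{BLR,GRS}, and so does the bound of a cubic sum by the power $3/2$
of a quadratic one, which is also familiar from collision counting~\cite{GR}.
The conditional mean $\abs M^2$ appears in the upper bound of~\cite{Rou}. The
variance decomposition in Lemma~\ref{lem:meet} is the classical one for
$U$-statistics~\cite{Hoe}. What we add is the reduction of both lower bounds
to the size of $M$, and the estimate of that size. Everything needed for
Theorem~\ref{thm:main} is proved below.

\subsection{The technical assumptions}
\label{subsec:assumptions}

For a real function $f$ on a metric space, let
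$\normLip f=\sup\abs f+\Lip(f)$, where $\Lip(f)$ is its Lipschitz constant.
This norm is submultiplicative. The first two definitions are those
of~\cite{GRS}.

\begin{definition}
\label{def:complexity}
The space $X$ has bounded local complexity if there are $C_0\geq1$ and
$r_0\in(0,1]$ with the following property. For each $r\leq r_0$, one can cover
$X$ by finitely many balls $B(z_1,r),\dotsc,B(z_k,r)$, where $k=k(r)$, in such
a way that no point lies in $B(z_p,4r)$ for more than $C_0$ indices $p$.
\end{definition}

\begin{definition}
\label{def:lipschitz}
The map $\omega\mapsto\mu_\omega$ is Lipschitz if there is $C_1$ such that
\[
  \Lip\Bigl(\omega\mapsto\int h\dd\mu_\omega\Bigr)\leq C_1\normLip h
\]
for every Lipschitz function $h$ on $X$.
\end{definition}

A nonnegative sequence $(\phi(t))_{t\geq1}$ is called \emph{negligible} if it
is $O(t^{-A})$ for every $A>0$.

\begin{definition}
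\label{def:mixing}
The base mixes rapidly if, for some negligible $\phi$, all $t\geq1$ and all
Lipschitz functions $f,g$ on $\Omega$,
\[
  \left|\int f\cdot g\circ\theta^t\dd\Pbb-\int f\dd\Pbb\int g\dd\Pbb\right|
  \leq\phi(t)\normLip f\normLip g.
\]
The fibers mix rapidly if, for some negligible $\phi$, all $t\geq1$, all
$\omega$ and all Lipschitz functions $f,g$ on $X$,
\[
  \left|\int f\cdot g\circ T_\omega^t\dd\mu_\omega
  -\int f\dd\mu_\omega\int g\dd\mu_{\theta^t\omega}\right|
  \leq\phi(t)\normLip f\normLip g.
\]
\end{definition}

The hypotheses of~\cite[Theorem~1.1]{GRS} give both inequalities with
$\phi(t)=Ce^{-t^\gamma}$ for some $C,\gamma>0$. For the base, it suffices to
set two of the four observables equal to $1$ in the $4$-mixing condition.

\subsection{More fine-grained results}

The two halves of the theorem do not need the dimensions to exist. In both
statements below, we assume that $X$ has bounded local complexity and that
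$\omega\mapsto\mu_\omega$ is Lipschitz.

\begin{prop}
\label{prop:upper}
If the base mixes rapidly, then $\Q$-almost surely
\[
  \limsup_{n\to\infty}\frac{-\log m_n}{\log n}
  \leq\max\left\{\frac{2}{\uDan},\frac{1}{\uDqu}\right\}.
\]
\end{prop}

\begin{prop}
\label{prop:lower}
If the base and the fibers mix rapidly, then $\Q$-almost surely
\[
  \liminf_{n\to\infty}\frac{-\log m_n}{\log n}
  \geq\max\left\{\frac{2}{\oDan},\frac{1}{\oDqu}\right\}.
\]
\end{prop}

Theorem~\ref{thm:main} follows from these two propositions and Fubini's
theorem. In~\cite{GRS}, the corresponding inequalities are deduced from four
statements about minima over restricted sets of pairs $(i,j)$. We work with
$m_n$ itself and do not need those statements.

Section~\ref{sec:examples} gives examples covered by the weaker hypotheses.
Section~\ref{sec:proofs}, which is independent of it, contains the proofs.

\section{Examples}
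\label{sec:examples}

Theorem~\ref{thm:main} applies to all the examples of~\cite{GRS}. Here is a
family in which $S$ is discontinuous and either dimension can prevail.

Let $\theta$ be a hyperbolic automorphism of the torus $\Omega=\T^u$, with
$\Pbb=\Leb$. It mixes exponentially for Lipschitz functions~\cite{Bow}. Take
$s\geq1$ and a nonconstant Borel function $b:\Omega\to\{2,3\}$. On
$X=\T^u\times\T^s$, which has bounded local complexity, set
\[
  T_\omega(z,w)=(\theta\omega,b(\omega)w),
  \qquad \mu_\omega=\delta_\omega\otimes\Leb.
\]
These measures are equivariant, and $\omega\mapsto\mu_\omega$ is Lipschitz.

For $t\geq1$, we have $T^t_\omega(\omega,w)=(\theta^t\omega,Nw)$ with an
integer $N\geq2^t$. Divide $\T^s$ into cubes of side $1/N$. On each cube, the
function $w\mapsto g(\theta^t\omega,Nw)$ has average
$\int g\dd\mu_{\theta^t\omega}$, while $f(\omega,\cdot)$ varies by
$O(\Lip(f)/N)$. Hence the fibers mix at rate $O(2^{-t})$. Finally, $\mu$ is
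Lebesgue measure on $X$, so $\Dan=u+s$ and $\Dqu=s$. The exponent is therefore
$2/(u+s)$ if $u\leq s$, and $1/s$ if $u\geq s$.

\section{Proofs}
\label{sec:proofs}

\subsection{Preliminaries}

We write $\scal\cdot\cdot$ and $\abs{\,\cdot\,}$ for the Euclidean scalar
product and norm. For each $r\leq r_0$, fix points $z_1,\dotsc,z_k$ as in
Definition~\ref{def:complexity}. Define $\Phi:X\to\R^k$, $R:\Omega\to\R^k$ and
$\bar R\in\R^k$ by
\[
  \Phi_p(x)=\frac1{C_0}\max\Bigl\{0,1-\frac{d(x,z_p)}{4r}\Bigr\},
  \qquad R(\omega)=\int\Phi\dd\mu_\omega,
  \qquad \bar R=\int R\dd\Pbb=\int\Phi\dd\mu.
\]
All these vectors have nonnegative entries. Their dependence on $r$ is left
implicit.

\begin{lem}
\label{lem:discretize}
Let $c=1/(2C_0)$. For all $x,y\in X$, one has $c\leq\sum_p\Phi_p(x)\leq1$ and
\begin{equation}
\label{eq:kernel}
  c^2\,1_{d(x,y)\leq r}\leq\scal{\Phi(x)}{\Phi(y)}\leq1_{d(x,y)<8r}.
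\end{equation}
Moreover, $k$, $\max_p\normLip{\Phi_p}$ and $\max_p\normLip{R_p}$ are bounded
by a fixed power of $1/r$ as $r\to0$.
\end{lem}

\begin{proof}
At most $C_0$ entries of $\Phi(x)$ are nonzero, so their sum is at most $1$.
Thus $\scal{\Phi(x)}{\Phi(y)}\leq1$, and this product vanishes unless some
$z_p$ is at distance less than $4r$ from both points. If $x\in B(z_p,r)$ and
$d(x,y)\leq r$, then $\Phi_p(x)$ and $\Phi_p(y)$ are at least $c$. This gives
both lower bounds.

We have $\normLip{\Phi_p}\leq2/r$, hence $\normLip{R_p}\leq1+2C_1/r$. To bound
$k$, let $r'=\min\{2r,r_0\}$. Each $z_p$ lies in a ball $B(z',r')$ of the cover
at scale $r'$. Then $z'\in B(z_p,4r)$, so a given $z'$ serves for at most $C_0$
indices $p$. Hence $k(r)\leq C_0k(r')$, and by iteration
$k(r)\leq C_0^{\lceil\log_2(r_0/r)\rceil}k(r_0)$.
\end{proof}

Integrating~\eqref{eq:kernel} against $\eta\otimes\eta$ gives
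$c^2I_\eta(r)\leq\abs{\int\Phi\dd\eta}^2\leq I_\eta(8r)$. We apply this to
$\eta=\mu$ and to $\eta=\mu_\omega$, and find that, as $r\to0$,
\begin{equation}
\label{eq:dimensions}
  r^{\oDan/2+o(1)}\leq\abs{\bar R}\leq r^{\uDan/2+o(1)},
  \qquad
  r^{\oDqu+o(1)}\leq\int\abs R^2\dd\Pbb\leq r^{\uDqu+o(1)}.
\end{equation}
The exponents are finite and $\bar R\neq0$, since
$\int\abs R^2\dd\Pbb\geq\abs{\bar R}^2\geq c^2/k$.

From now on, we only consider $\omega$ such that
$(T_{\theta^i\omega})_*\mu_{\theta^i\omega}=\mu_{\theta^{i+1}\omega}$ for all
$i\geq0$, which is a condition of full measure. Mixing is used only in the
next lemma.

\begin{lem}
\label{lem:variance}
Let $\epsilon>0$. If the base mixes rapidly, there is a negligible sequence
$(\delta_n)$ such that, for every Lipschitz function $f$ on $\Omega$,
\begin{equation}
\label{eq:var_base}
  \var_{\Pbb}\Bigl(\sum_{i<n}f\circ\theta^i\Bigr)
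  \leq n^{1+\epsilon}\int f^2\dd\Pbb+\delta_n\normLip f^2.
\end{equation}
If the fibers mix rapidly, there is a negligible sequence $(\delta_n)$,
independent of $\omega$, such that, for every Lipschitz function $h$ on $X$,
\begin{equation}
\label{eq:var_fiber}
  \var_{\mu_\omega}\Bigl(\sum_{i<n}h\circ T_\omega^i\Bigr)
  \leq n^{\epsilon}\sum_{i<n}\int h^2\dd\mu_{\theta^i\omega}
  +\delta_n\normLip h^2.
\end{equation}
\end{lem}

\begin{proof}
In either case, call the summands $Z_i$ and let $L=(n^\epsilon-1)/2$. For each
$i$, at most $n^\epsilon$ indices $j$ satisfy $\abs{i-j}\leq L$. As
$\cov(Z_i,Z_j)\leq(\E Z_i^2+\E Z_j^2)/2$, these pairs contribute at most
$n^\epsilon\sum_i\E Z_i^2$ to the variance. This is the first term of each
bound. If $j-i>L$, apply Definition~\ref{def:mixing} with $t=j-i$ (at the point
$\theta^i\omega$ in the second case). The remaining pairs then contribute at
most the second term, with $\delta_n=n^2\sup_{t>L}\phi(t)$.
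\end{proof}

\begin{lem}
\label{lem:BC}
Let $a,\epsilon>0$. If $\Q(m_n\leq n^{-a})=O(n^{-\epsilon})$, then
$\limsup(-\log m_n/\log n)\leq a$ almost surely. If
$\Q(m_n\geq8n^{-a})=O(n^{-\epsilon})$, then
$\liminf(-\log m_n/\log n)\geq a$ almost surely.
\end{lem}

\begin{proof}
Apply the Borel--Cantelli lemma along the powers of $2$. As $m_n$ is
nonincreasing, almost surely we have, for all large $n$, $m_n>(2n)^{-a}$ in the
first case and $m_n<8(n/2)^{-a}$ in the second.
\end{proof}

In both proofs below, we fix $a>0$, then $\epsilon>0$, and we take $r=n^{-a}$
with $n$ large. By Lemma~\ref{lem:discretize}, the number $k$ and the Lipschitz
norms of the $\Phi_p$ and $R_p$ are then bounded by a power of $n$. Set
\[
  U=\sum_{i<n}\Phi(T_\omega^ix),\qquad
  V=\sum_{i<n}\Phi(T_\omega^iy),\qquad
  M=\sum_{i<n}R(\theta^i\omega).
\]
Given $\omega$, the vectors $U$ and $V$ are independent, with the same law and
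with mean $M$. So $\scal UV$ has conditional mean $\abs M^2$.
By~\eqref{eq:kernel},
\begin{equation}
\label{eq:detect}
  m_n\leq r\implies\scal UV\geq c^2,
  \qquad
  m_n\geq8r\implies\scal UV=0.
\end{equation}

\subsection{Upper bounds}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume that $\max\{2/\uDan,1/\uDqu\}$ is finite. Let $a$ be larger than
this number. By~\eqref{eq:dimensions}, there is $\epsilon>0$ such that
$n\abs{\bar R}\leq n^{-\epsilon}$ and $n\int\abs R^2\dd\Pbb\leq n^{-2\epsilon}$
for large $n$. Using~\eqref{eq:detect}, Markov's inequality,
and~\eqref{eq:var_base} for each $R_p$, we get
\begin{align*}
  c^2\,\Q(m_n\leq r)\leq\int\abs M^2\dd\Pbb
  &=n^2\abs{\bar R}^2+\sum_p\var_\Pbb(M_p)\\
  &\leq n^2\abs{\bar R}^2+n^{1+\epsilon}\int\abs R^2\dd\Pbb
  +\delta_n\sum_p\normLip{R_p}^2=O(n^{-\epsilon}).
\end{align*}
Apply Lemma~\ref{lem:BC}, and let $a$ decrease to the maximum along a sequence.
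\end{proof}

\subsection{Lower bounds}

We first show that, in a fixed environment, the orbits are likely to meet when
$\abs M$ is large.

\begin{lem}
\label{lem:meet}
Suppose that the fibers mix rapidly, and let $a,\epsilon>0$. For all large $n$,
uniformly in $\omega$,
\[
  \mu_\omega^{\otimes2}(m_n\geq8r)\leq\frac{6n^\epsilon}{\abs{M(\omega)}}.
\]
\end{lem}

\begin{proof}
We may assume that $\abs M\geq6n^\epsilon$. All expectations in this proof are
taken with $\omega$ fixed. Let $v\in\R^k$ and $h=\scal\Phi v$. By the
Cauchy--Schwarz inequality and $\sum_p\Phi_p\leq1$,
\[
  h^2\leq\sum_p\Phi_pv_p^2,
  \qquad
  \normLip h^2\leq\abs v^2\sum_p\normLip{\Phi_p}^2.
\]
For large $n$ we have $\delta_n\sum_p\normLip{\Phi_p}^2\leq1/k$,
so~\eqref{eq:var_fiber} gives, for every $v$,
\begin{equation}
\label{eq:diagonal}
  \var\scal Uv\leq\sum_pW_pv_p^2,
  \qquad\text{where }W_p=n^\epsilon M_p+1/k.
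\end{equation}
The same holds for $V$. In particular, $\E V_p^2\leq W_p+M_p^2$.

Now condition on $V$, and use~\eqref{eq:diagonal} with $v=V$ and with $v=M$.
Since $W_p\leq\abs W$,
\begin{align*}
  \var\scal UV
  &=\E\bigl[\var\bigl(\scal UV\bigm|V\bigr)\bigr]+\var\scal MV\\
  &\leq\sum_pW_p\bigl(\E V_p^2+M_p^2\bigr)
  \leq\abs W^2+2\abs W\abs M^2.
\end{align*}
We have $\abs W\leq n^\epsilon\abs M+1\leq2n^\epsilon\abs M\leq\abs M^2$, so
this variance is at most $6n^\epsilon\abs M^3$. The mean of $\scal UV$ is
$\abs M^2$. By Chebyshev's inequality, $\scal UV$ vanishes with probability at
most $6n^\epsilon/\abs M$, and we conclude with~\eqref{eq:detect}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $0<a<\max\{2/\oDan,1/\oDqu\}$. With $e=\bar R/\abs{\bar R}$, define
\[
  f=\tfrac12\bigl(\scal Re+\abs R^2\bigr),
  \qquad F=\sum_{i<n}f\circ\theta^i.
\]
The vectors $R$ and $e$ have nonnegative entries and norm at most $1$, so
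$0\leq f\leq1$. Also, $\normLip f$ is bounded by a power of $n$, because
$f=\frac12\sum_pR_p(e_p+R_p)$.

The sum $F$ controls $\abs M$ from below. Indeed,
$\sum_{i<n}\scal{R\circ\theta^i}e=\scal Me\leq\abs M$. Moreover
$\sum_{i<n}\abs{R\circ\theta^i}^2\leq\abs M^2$, as the cross terms in
$\abs M^2$ are nonnegative. Therefore
\begin{equation}
\label{eq:F_le_M}
  F\leq\tfrac12\bigl(\abs M+\abs M^2\bigr)\leq\max\{1,\abs M^2\}.
\end{equation}

The mean of $F$ is
\[
  G=n\int f\dd\Pbb=\frac n2\Bigl(\abs{\bar R}+\int\abs R^2\dd\Pbb\Bigr).
\]
By the choice of $a$, at least one of $a\oDan/2$ and $a\oDqu$ is less than $1$.
So~\eqref{eq:dimensions} provides $\epsilon>0$ such that $G\geq2n^{4\epsilon}$
for large $n$. As $f^2\leq f$, inequality~\eqref{eq:var_base} gives
$\var_\Pbb F\leq n^\epsilon G+1\leq2n^\epsilon G$ for large $n$. By Chebyshev's
inequality,
\[
  \Pbb(F\leq G/2)\leq8n^\epsilon/G\leq4n^{-3\epsilon}.
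\]
If $F>G/2$, then $\abs M>n^{2\epsilon}$ by~\eqref{eq:F_le_M}. Integrating
Lemma~\ref{lem:meet} over such $\omega$, we obtain
\[
  \Q(m_n\geq8r)\leq4n^{-3\epsilon}+6n^{-\epsilon}.
\]
Apply Lemma~\ref{lem:BC}, and let $a$ increase to $\max\{2/\oDan,1/\oDqu\}$
along a sequence.
\end{proof}

\end{document}
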